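\documentclass[11pt,a4paper,reqno]{amsproc}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Oh}{\mathrm{O}}
\newcommand{\oh}{\mathrm{o}}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of the orthogonality catastrophe for Dirac-$\delta$]
{A short proof of Anderson's orthogonality catastrophe for Dirac-$\delta$ perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

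\begin{abstract}
We give a short, elementary proof of Gebert's theorem on the overlap of two free Fermi gases
in a $3$-dimensional ball of radius $L$, one of which feels a Dirac-$\delta$ perturbation at the
centre. Along every thermodynamic limit with Fermi energy $E>0$, the squared overlap is
$L^{-\delta^2(\sqrt E)/\pi^2+\oh(1)}$, where $\delta$ is the s-wave phase shift.
The known product formula for the overlap is obtained from one partial fraction decomposition,
without Cauchy determinants, perturbation determinants or normalization constants.
Its asymptotics then comes down to the harmonic series.
Attractive and repulsive perturbations are treated by the same estimates.
\end{abstract}

\maketitle

\section{Introduction}

We study two non-interacting Fermi gases of $N$ particles in the ball $B_L\subset\R^3$ of radius $L$.
The one-particle operator of the first is the Dirichlet Laplacian, and that of the second has in
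addition a Dirac-$\delta$ perturbation at the origin. If $\varphi_j^L$ and $\psi_k^L$ are the occupied
eigenfunctions, the two Slater determinants have the scalar product
\begin{equation}\label{eq:S}
 \cS_L^N:=\det\big(\langle\varphi_j^L,\psi_k^L\rangle\big)_{1\le j,k\le N}.
\end{equation}
Anderson \cite{And} predicted that $|\cS_L^N|^2$ decays like $L^{-\delta^2(\sqrt E)/\pi^2}$ in the
thermodynamic limit, where $E$ is the Fermi energy and $\delta$ the s-wave phase shift.

Power-law upper bounds for short-range potentials were proved in \cite{KOS} in one dimension and
in \cite{GKM,GKMO} in any dimension. The exact exponent for the Dirac-$\delta$ perturbation is due to
Gebert \cite{Geb15}. His proof starts from a formula of the physics literature, see \cite{OT}, which
expresses the overlap of $n$ s-waves through the unperturbed and perturbed s-wave eigenvalues
$\lambda_j$ and $\mu_j$:
\begin{equation}\label{eq:product}
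 |\cS_L^N|^2=\prod_{j=1}^n\prod_{k=n+1}^\infty
 \frac{(\mu_k-\lambda_j)(\lambda_k-\mu_j)}{(\lambda_k-\lambda_j)(\mu_k-\mu_j)}.
\end{equation}
In \cite{Geb15} this is derived from the Cauchy determinant and from a factorization of the perturbation
determinant, which in turn rests on a trace formula and a differential equation. The product is then
analysed through four successive approximations, with a separate estimate for the bound state.
Later, Gebert \cite{Geb18} wrote the logarithm of each factor as a double integral and obtained an
integral formula for general rank-one perturbations, using the Cauchy determinant and finite-rank
approximation. Cauchy determinants are also the tool in the recent work \cite{Ors} on the Fermi polaron.
For related asymptotics in other models see \cite{KnOS,GK}.

Here we prove the theorem of \cite{Geb15} in two short steps. First, we apply to the unperturbed
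operator a rational function with zeros at the empty levels $\lambda_k$ and poles at the empty levels
$\mu_k$. The result is diagonal on the occupied \emph{perturbed} states, and taking determinants
gives \eqref{eq:product}. No scalar product $\langle\varphi_j^L,\psi_k^L\rangle$ is ever evaluated.
Second, we sort the factors in \eqref{eq:product} by $d=k-j$. Those with $d\le n/2$ produce the harmonic
series, and one integral bounds all the others, including those which contain the bound state.

Formula \eqref{eq:product} is thus not new, and the double integral for its factors is taken from
\cite{Geb18}. Passing from resolvents to rational functions with prescribed poles is a familiar device in
rational Krylov methods, see e.g.\ \cite{BCKS}. What we believe to be new is the derivation of
\eqref{eq:product} in Section~\ref{sec:rep} and the direct summation in Section~\ref{sec:proof}.
The proof quotes only Weyl's law and basic Sturm--Liouville theory.

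\section{Model and results}

Let $\alpha\in\R$. We denote by $H_L$ the negative Dirichlet Laplacian on $B_L$, and by $H_{\alpha,L}$
the same operator with a Dirac-$\delta$ perturbation of parameter $\alpha$ at the origin,
see \cite[Chap.~I.1]{AGHH}. The two operators are reduced by the subspace of radial functions and
agree on its orthogonal complement. After the unitary identification of a radial function $F$ with
$f(r)=\sqrt{4\pi}\,rF(r)$ in $L^2((0,L))$, both act on this subspace as $-\dd^2/\dd r^2$ with
$f(L)=0$. The condition at the origin is
\begin{equation}\label{eq:bc}
 f(0)=0\quad\text{for }H_L,\qquad f'(0)=4\pi\alpha f(0)\quad\text{for }H_{\alpha,L}.
\end{equation}

Let $(\varphi_j^L)_{j\in\N}$ be an orthonormal eigenbasis of $H_L$, with eigenvalues
$\lambda_1^L\le\lambda_2^L\le\cdots$, in which every function is either radial or orthogonal to all radial
functions. In the latter case we put $\psi_j^L:=\varphi_j^L$. If $\varphi_j^L$ is the $m$th radial
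eigenfunction of $H_L$, we let $\psi_j^L$ be the $m$th normalized radial eigenfunction of $H_{\alpha,L}$.
Then $(\psi_j^L)_{j\in\N}$ is an orthonormal eigenbasis of $H_{\alpha,L}$, and we define $\cS_L^N$
by \eqref{eq:S}.

\begin{theorem}[Gebert \cite{Geb15}]\label{thm:main}
Let $\alpha\in\R$ and $E>0$, and let $L\mapsto N_L\in\N$ be any function with
\begin{equation}\label{eq:limit}
 \lim_{L\to\infty}\frac{N_L}{|B_L|}=\rho(E):=\frac{E^{3/2}}{6\pi^2}.
\end{equation}
Then, with $\delta_\alpha$ as in Definition~\ref{def:phase},
\begin{equation}\label{eq:main}
 \big|\cS_L^{N_L}\big|^2=L^{-\frac1{\pi^2}\delta_\alpha^2(\sqrt E)+\oh(1)}\qquad\text{as }L\to\infty.
\end{equation}
More precisely, if $n_L$ is the number of radial functions among
$\varphi_1^L,\dots,\varphi_{N_L}^L$, then $\pi n_L/L\to\sqrt E$ and
\begin{equation}\label{eq:sharp}
 \ln\big|\cS_L^{N_L}\big|^2=-\frac1{\pi^2}\,\delta_\alpha^2\Big(\frac{\pi n_L}L\Big)\ln L+\Oh(1).
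\end{equation}
\end{theorem}

\begin{definition}[Scattering phase shift]\label{def:phase}
For $k>0$ we set $\delta_\alpha(k):=\arccot(4\pi\alpha/k)$, where $\arccot$ takes values in $(0,\pi)$.
This equals $\arctan(k/(4\pi\alpha))$ for $\alpha>0$, $\pi/2$ for $\alpha=0$, and
$\pi-\arctan(k/(4\pi|\alpha|))$ for $\alpha<0$.
\end{definition}

\begin{remarks}\label{rem:conventions}
Theorem~\ref{thm:main} is the result proved in \cite{Geb15}. Its wording differs from the statement
printed there in two places.

(i) The function $\rho$ is the integrated density of states of $-\Delta$. The value $E^{3/2}/(8\pi^3)$
printed in \cite{Geb15} lacks the factor $|B_1|=4\pi/3$. The proof given there uses Weyl's law, and
hence the value in \eqref{eq:limit}.

(ii) Our two states have the same number of particles in each angular momentum channel. This is the
convention used in the proof in \cite[Sec.~4]{Geb15}, whereas \cite[Sec.~2]{Geb15} lists the $\psi_k^L$ by
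increasing eigenvalue. Let $\widetilde\cS_L^N$ be the determinant for that ordering.
If the first $N$ members of the two lists contain the same non-radial functions, then
$|\widetilde\cS_L^N|=|\cS_L^N|$. If not, the matrix has a zero row or column and $\widetilde\cS_L^N=0$.
So Theorem~\ref{thm:main} also holds for $\widetilde\cS_L^{N_L}$ along all $L$ for which this determinant is
non-zero. The restriction cannot be removed, see Remark~\ref{rem:zero}.
\end{remarks}

We prove the product formula in Section~\ref{sec:rep} and deduce Theorem~\ref{thm:main} from it in
Section~\ref{sec:proof}.

\section{Representation of the ground-state overlap}\label{sec:rep}

It is convenient to work on the fixed interval $(0,\pi)$. For $c\in\R$ let $h$ and $h_c$ be the
self-adjoint realizations of $-\dd^2/\dd x^2$ in $L^2((0,\pi))$ with $f(\pi)=0$ and with $f(0)=0$,
respectively $f'(0)=cf(0)$. They have simple eigenvalues $\lambda_1<\lambda_2<\cdots$ and
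$\mu_1<\mu_2<\cdots$, and orthonormal bases of real eigenfunctions $(u_m)_{m\in\N}$ and $(v_m)_{m\in\N}$,
see \cite[Chap.~5]{Tes}. All we need to know about the eigenvalues in this section is that
\begin{equation}\label{eq:interlace}
 \mu_1<\lambda_1<\mu_2<\lambda_2<\cdots,
\end{equation}
which is checked directly in Lemma~\ref{lem:ev} below. We put
\[
 D_n(c):=\det\big(\langle u_l,v_j\rangle\big)_{1\le l,j\le n}
\]
and, for $j<k$,
\begin{equation}\label{eq:w}
 w_{jk}:=\int_{\mu_j}^{\lambda_j}\dd x\int_{\mu_k}^{\lambda_k}\frac{\dd y}{(y-x)^2}
 =\ln\frac{(\lambda_k-\lambda_j)(\mu_k-\mu_j)}{(\mu_k-\lambda_j)(\lambda_k-\mu_j)}.
\end{equation}

\begin{theorem}\label{thm:rep}
Let $n\in\N$ and $c\in\R$. Then $D_n(c)\ne0$ and
\begin{equation}\label{eq:rep}
 -\ln D_n(c)^2=\sum_{j=1}^n\sum_{k=n+1}^\infty w_{jk}.
\end{equation}
\end{theorem}

\begin{proof}
Let $i,j\le n<k$. We have $v_k(0)\neq0$, since otherwise $v_k'(0)=0$ as well and $v_k$ would vanish
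identically. The function $f:=v_j-\frac{v_j(0)}{v_k(0)}\,v_k$ is zero at both endpoints. Hence it lies in
the domain of $h$, and $(h-\mu_k)f=(\mu_j-\mu_k)v_j$. By \eqref{eq:interlace}, $h-\mu_k$ is invertible.
As $v_i\perp v_k$, we get
\begin{equation}\label{eq:resolvent}
 \big\langle v_i,(h-\mu_k)^{-1}v_j\big\rangle=(\mu_j-\mu_k)^{-1}\langle v_i,v_j\rangle .
\end{equation}
For $M>n$ consider the rational function
\[
 g_M(z):=\prod_{k=n+1}^M\frac{\lambda_k-z}{\mu_k-z}.
\]
It is a linear combination of $1$ and the functions $(z-\mu_k)^{-1}$ with $n<k\le M$. Therefore
\eqref{eq:resolvent} gives $\langle v_i,g_M(h)v_j\rangle=g_M(\mu_j)\langle v_i,v_j\rangle$, that is,
\begin{equation}\label{eq:diagonal}
 \sum_{l=1}^\infty\langle v_i,u_l\rangle\,g_M(\lambda_l)\,\langle u_l,v_j\rangle
 =g_M(\mu_j)\langle v_i,v_j\rangle\qquad\text{for }i,j\le n.
\end{equation}
The terms with $n<l\le M$ vanish. For $l>M$ we have $0<g_M(\lambda_l)<1$ by \eqref{eq:interlace}, so
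these terms sum to at most $\sum_{l>M}|\langle v_i,u_l\rangle\langle u_l,v_j\rangle|$ in modulus. This is the
tail of a convergent series. In terms of the matrix $A:=(\langle u_l,v_j\rangle)_{l,j\le n}$,
equation \eqref{eq:diagonal} thus reads
\[
 A^{T}\diag\big(g_M(\lambda_l)\big)_{l\le n}\,A=\diag\big(g_M(\mu_j)\big)_{j\le n}+\oh(1)
 \qquad\text{as }M\to\infty,
\]
with $n$ and $c$ fixed. Again by \eqref{eq:interlace}, $g_M(\mu_j)\ge1$ for $j\le n$. We may therefore divide
the $j$th column by $g_M(\mu_j)$ without enlarging the error. Taking determinants, we obtain
\[
 \lim_{M\to\infty}D_n(c)^2\prod_{j=1}^n\frac{g_M(\lambda_j)}{g_M(\mu_j)}=1 .
\]
By \eqref{eq:w}, the product equals $\exp\big(\sum_{j=1}^n\sum_{k=n+1}^Mw_{jk}\big)$, and both claims follow.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We abbreviate $N=N_L$ and $n=n_L$. Up to a simultaneous permutation of rows and columns, the matrix in
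\eqref{eq:S} is the direct sum of an identity matrix and the $n\times n$ overlap matrix of the radial
eigenfunctions. The substitution $r=Lx/\pi$ turns \eqref{eq:bc} into the boundary conditions of $h$ and
$h_c$ with $c=4\alpha L$. Hence
\begin{equation}\label{eq:reduction}
 \big|\cS_L^N\big|^2=D_n(4\alpha L)^2 .
\end{equation}
Weyl's law \cite[Sec.~XIII.15]{RS} states that $\lambda_N^1\sim(6\pi^2N/|B_1|)^{2/3}$ as $N\to\infty$.
Since $\lambda_N^L=L^{-2}\lambda_N^1$, assumption \eqref{eq:limit} gives $\lambda_N^L\to E$. The radial
eigenvalues of $H_L$ are $(\pi m/L)^2$, $m\in\N$, so that $(\pi n/L)^2\le\lambda_N^L\le(\pi(n+1)/L)^2$. Thus
\begin{equation}\label{eq:fermi}
 \pi n/L\to\sqrt E\qquad\text{as }L\to\infty.
\end{equation}

For $c\in\R$ and $s>0$ we set
\[
 \vartheta(s):=\frac1\pi\arccot\frac cs\in(0,1).
\]
If $c=4\alpha L$, then $\vartheta(s)=\delta_\alpha(\pi s/L)/\pi$. Moreover, \eqref{eq:fermi} shows that
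$c/n$ stays bounded and $\ln n=\ln L+\Oh(1)$. By \eqref{eq:reduction}, the next theorem therefore implies
\eqref{eq:sharp}, and \eqref{eq:main} follows from the continuity of $\delta_\alpha$.

\begin{theorem}\label{thm:interval}
Let $K>0$. For all $n\ge4$ and $|c|\le Kn$,
\[
 \ln D_n(c)^2=-\vartheta(n)^2\ln n+\Oh(1),
\]
where the error is bounded by a constant depending only on $K$.
\end{theorem}

We first locate the eigenvalues. The relation between levels and phase shifts is classical and appears
also in \cite[Sec.~4]{Geb15}. Clearly $\lambda_m=m^2$.

\begin{lemma}\label{lem:ev}
We have $-c^2\le\mu_1<1$. For $m\ge2$, we have $\mu_m=s_m^2$ with
\[
 s_m=m-\vartheta(s_m)\in(m-1,m).
\]
In particular, \eqref{eq:interlace} holds.
\end{lemma}

\begin{proof}
By Sturm's oscillation theorem \cite[Chap.~5]{Tes}, $v_m$ has exactly $m-1$ zeros in $(0,\pi)$.
If $\mu_m=s^2$ with $s>0$, the condition at $0$ makes $v_m$ a multiple of $\sin(sx+\pi\vartheta(s))$.
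Its $m$th positive zero is $x=\pi$, so $s+\vartheta(s)=m$. If $\mu_m=-\kappa^2$ with $\kappa\ge0$, then
$v_m$ is a multiple of $\sinh(\kappa(\pi-x))$, or of $\pi-x$ when $\kappa=0$. It has no zero in $(0,\pi)$, so
$m=1$. For $\kappa>0$ the condition at $0$ reads $\kappa\coth(\pi\kappa)=-c$, whence $\kappa<|c|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interval}]
We split the sum \eqref{eq:rep} over $j\le n<k$ according to the size of $d:=k-j$. All implied constants
depend only on $K$.

\emph{Pairs with $d>n/2$.} The rectangles $[\mu_j,\lambda_j]\times[\mu_k,\lambda_k]$ are pairwise
disjoint. On each of them $-c^2\le x\le n^2$ and
\[
 y-x\ge(k-1)^2-j^2=(d-1)(k-1+j)\ge n^2/4 .
\]
Hence the positive numbers $w_{jk}$ belonging to these pairs add up to at most
\begin{equation}\label{eq:far}
 \int_{-c^2}^{n^2}\dd x\int_{x+n^2/4}^\infty\frac{\dd y}{(y-x)^2}=\frac{4(n^2+c^2)}{n^2}\le4(1+K^2).
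\end{equation}

\emph{Pairs with $d\le n/2$.} Now $j\ge n-d+1\ge3$, and Lemma~\ref{lem:ev} gives
\begin{equation}\label{eq:window}
 n/2\le n-d<s_j<n<s_k<n+d .
\end{equation}
We substitute $x=s^2$ and $y=t^2$ in \eqref{eq:w}. The mean value theorem for integrals provides a point
$(\sigma,\tau)\in[s_j,j]\times[s_k,k]$ such that
\[
 w_{jk}=\int_{s_j}^j\dd s\int_{s_k}^k\dd t\,\frac{4st}{(t^2-s^2)^2}
 =\vartheta(s_j)\vartheta(s_k)\Big(\frac1{(\tau-\sigma)^2}-\frac1{(\tau+\sigma)^2}\Big).
\]
For $s\ge n/2$ we have $|\vartheta'(s)|=|c|/(\pi(s^2+c^2))\le1/(2\pi s)\le1/n$. So \eqref{eq:window} yields
\[
 \vartheta(s_j)\vartheta(s_k)=\vartheta(n)^2+\Oh(d/n).
\]
Next, $c/s_k\ge-K$ implies $\vartheta(s_k)\le1-\varepsilon$ with $\varepsilon:=\frac1\pi\arccot K>0$.
Thus $\tau-\sigma\ge d-1+\varepsilon\ge\varepsilon d$. Together with $|\tau-\sigma-d|\le1$ this shows
$(\tau-\sigma)^{-2}=d^{-2}+\Oh(d^{-3})$. Finally, $(\tau+\sigma)^{-2}\le n^{-2}\le(nd)^{-1}$. Altogether,
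\[
 w_{jk}=\frac{\vartheta(n)^2}{d^2}+\Oh\Big(\frac1{d^3}+\frac1{nd}\Big).
\]
For each $d\le n/2$ there are exactly $d$ pairs $j\le n<k$ with $k-j=d$. With \eqref{eq:rep} and
\eqref{eq:far} we conclude
\[
 -\ln D_n(c)^2=\sum_{1\le d\le n/2}\bigg(\frac{\vartheta(n)^2}d+\Oh\Big(\frac1{d^2}+\frac1n\Big)\bigg)+\Oh(1)
 =\vartheta(n)^2\ln n+\Oh(1).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The last remark is not part of the proof and only
justifies the convention discussed in Remarks~\ref{rem:conventions}\,(ii).

\begin{remark}\label{rem:zero}
For all $\alpha\in\R$ and $E>0$ there is a choice of $N_L$ obeying \eqref{eq:limit} such that
$\widetilde\cS_L^{N_L}=0$ for all large $L$. Indeed, let $m:=\lfloor L\sqrt E/\pi\rfloor$.
The spherical Bessel function of order $2$ vanishes at the positive solutions of $\tan z=3z/(3-z^2)$, and
for large $m$ one of these is $z_m=m\pi-3/(m\pi)+\Oh(m^{-3})$. So $e_L:=(z_m/L)^2$ is a common eigenvalue
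of $H_L$ and $H_{\alpha,L}$ in the channel $\ell=2$. By Lemma~\ref{lem:ev}, the $m$th radial eigenvalue of
$H_{\alpha,L}$ is $L^{-2}(m\pi-\delta_\alpha(\sqrt E)+\oh(1))^2$. For large $L$, the number $e_L$ lies strictly
between this value and $(m\pi/L)^2$.

Let $N_L$ be the number of eigenvalues of $H_L$ in $(-\infty,e_L]$. Then \eqref{eq:limit} holds by Weyl's
law, and $m-1$ of these eigenvalues are radial. The operator $H_{\alpha,L}$ has $N_L+1$ eigenvalues in
$(-\infty,e_L]$. The largest is $e_L$, which is not radial, so its lowest $N_L$ eigenfunctions include $m$
radial ones. The two lists therefore contain different non-radial functions, and
$\widetilde\cS_L^{N_L}=0$.
\end{remark}

\end{document}
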